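# A short proof of the projection theorem for Rényi divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Sason proved that the Rényi divergence $D_\alpha(\cdot\|Q)$, if not identically infinite, attains its minimum on every $\alpha$-convex set of probability measures that is closed in total variation. Their proof uses an Apollonius inequality and Pinsker's inequality for $\alpha>1$, and the Banach–Alaoglu theorem for $\alpha<1$. We give one short argument for all orders, using only Jensen's inequality, the completeness of $L^1$ and Fatou's lemma. It rests on the fact that the normalizing constant of the $\alpha$-mixture of two measures controls their total variation distance. We also give a short, independent proof of Kumar and Sason's second main result, the orthogonality of $\alpha$-linear and $\alpha$-exponential families.

## 1. The theorem and its known proofs

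Fix a measurable space, a probability measure $Q$ on it, and $\alpha\in(0,\infty)$. We write $p,q,r,s$ for the densities of probability measures $P,Q,R,S$ with respect to any finite measure $\mu$ dominating them. The quantities below do not depend on $\mu$. Logarithms are natural. Put

$$
\delta(P,R)=\frac12\int|p-r|\,d\mu,\qquad F(P)=\int p^\alpha q^{1-\alpha}\,d\mu .
$$

The Rényi divergence, which takes values in $[0,\infty]$, is

$$
D(P)=D_\alpha(P\|Q)=
\begin{cases}
\dfrac{\log F(P)}{\alpha-1}, & \alpha\ne1,\\[2mm]
\displaystyle\int p\log\frac pq\,d\mu, & \alpha=1.
\end{cases}
$$

As usual, the integrands are $0$ where $p=0$, and for $\alpha\ge1$ we have $D(P)=\infty$ unless $P\ll Q$.

A set $\mathcal P$ of probability measures is *$\alpha$-convex* [4] if, for all $P,R\in\mathcal P$ and $\lambda\in(0,1)$, it contains the probability measure with density proportional to $((1-\lambda)p^\alpha+\lambda r^\alpha)^{1/\alpha}$. We need only $\lambda=\frac12$. The *$\alpha$-midpoint* of $P$ and $R$ is the probability measure $S$ defined by

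$$
p^\alpha+r^\alpha=c\,s^\alpha, \tag{1}
$$

where $c$ is a constant. We have $0<c<\infty$, because $p\le(p^\alpha+r^\alpha)^{1/\alpha}\le2^{1/\alpha}(p+r)$.

**Theorem 1.** *Let $\mathcal P$ be a set of probability measures that is closed in total variation and contains the $\alpha$-midpoint of any two of its members. Suppose that $D_*:=\inf_{P\in\mathcal P}D(P)$ is finite. Then there is a unique $P^*\in\mathcal P$ with $D(P^*)=D_*$, and every minimizing sequence converges to $P^*$ in total variation.*

The measure $P^*$ is called the *forward projection* of $Q$ on $\mathcal P$. Its existence for closed $\alpha$-convex sets is the main theorem of Kumar and Sason [7, Theorem 1].

### Previous proofs

The known proofs divide into three cases.

- **$\alpha=1$.** Csiszár [2] shows that minimizing sequences are Cauchy, using a parallelogram identity and Pinsker's inequality.
- **$\alpha>1$.** Kumar and Sason follow Csiszár's scheme. They prove an Apollonius inequality for the Hellinger divergence of order $\alpha$. They then use the monotonicity of that divergence in $\alpha$ to pass to relative entropy, and Pinsker's inequality to pass to total variation.
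- **$\alpha<1$.** Here the Apollonius inequality points the wrong way. Kumar and Sason instead prove that $\{tp^\alpha:P\in\mathcal P,\ 0\le t\le1\}$ is convex and closed in $L^{1/\alpha}$. They conclude using the weak closedness of closed convex sets, the reflexivity of $L^{1/\alpha}$ and the Banach–Alaoglu theorem.

The last two arguments adapt those of Kumar and Sundaresan for relative $\alpha$-entropy [8, Theorem 8]. Karthik and Sundaresan [6] relate the two projection theorems through escort measures. Jenčová [5] had earlier used weak compactness to obtain projections for the related $\alpha$-divergences on von Neumann algebras. I know of no simpler proof of the existence theorem in the literature.

### What is new

The contribution is the proof in Section 2. It treats $\alpha<1$ and $\alpha>1$ by the same computation, and $\alpha=1$ by one additional line. It needs no weak topology, auxiliary convex set, Pinsker inequality or comparison between orders, and it invokes no result of [7].

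The proof also gives more than the existence theorem. It uses only midpoints. It needs no common dominating measure for $\mathcal P$, which the argument in [7] for $\alpha<1$ presupposes. It yields a sharp stability bound and the convergence of minimizing sequences for every order.

The ingredients are classical. The Cauchy-sequence scheme is Csiszár's. Identity (3) below is a case of Sibson's identity [13], and it also underlies the Apollonius inequality of [7]. Our estimate of $c$ is equivalent to the Rényi version of Fano's inequality [11, 12] for two equiprobable hypotheses, and we prove it directly. Nakiboğlu [10] used a Cauchy-sequence argument at all orders for a different problem, the existence of the Rényi center.

The simplification comes from the treatment of the normalizing constant. The proof in [7] retains only that $c\ge2$ for $\alpha>1$ and $c\le2$ for $\alpha<1$. But near-optimality of $P$ and $R$ forces $c$ to be close to $2$, and in both ranges this alone forces $P$ to be close to $R$.

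## 2. Proof of Theorem 1

For $0\le t\le1$, let

$$
d_\alpha(t)=
\begin{cases}
\dfrac1{\alpha-1}\log\dfrac{(1+t)^\alpha+(1-t)^\alpha}{2}, & \alpha\ne1,\\[3mm]
\dfrac{(1+t)\log(1+t)+(1-t)\log(1-t)}2, & \alpha=1.
\end{cases}
$$

This is the Rényi divergence of the coin $(\frac{1+t}2,\frac{1-t}2)$ from a fair coin. It vanishes at $0$ and is strictly increasing, since its derivative is positive on $(0,1)$.

**Lemma.** *If $D(P)$ and $D(R)$ are finite and $S$ is the $\alpha$-midpoint of $P$ and $R$, then*

$$
D(S)+d_\alpha\big(\delta(P,R)\big)\le\max\{D(P),D(R)\}.
$$

*Proof.* Write $\delta=\delta(P,R)$. On the set $\{s>0\}=\{p+r>0\}$, let $u=\max(p,r)/s$ and $v=\min(p,r)/s$. The maximum and minimum equal $\frac12(p+r\pm|p-r|)$, so

$$
\int u\,dS=1+\delta,\qquad \int v\,dS=1-\delta. \tag{2}
$$

Let $\alpha\neq1$. From (1),

$$
F(P)+F(R)=c\,F(S), \tag{3}
$$

and also $c=\int u^\alpha\,dS+\int v^\alpha\,dS$. By (2) and Jensen's inequality, $c\ge(1+\delta)^\alpha+(1-\delta)^\alpha$ if $\alpha>1$, and the reverse holds if $\alpha<1$. In either case $d_\alpha(\delta)\le\frac{1}{\alpha-1}\log\frac c2$. Therefore (3) gives

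$$
D(S)+d_\alpha(\delta)\le\frac1{\alpha-1}\log\frac{F(P)+F(R)}2\le\max\{D(P),D(R)\}.
$$

For $\alpha=1$ we have $s=\frac12(p+r)$, so $u$ and $v$ are bounded. By (2) and Jensen's inequality for $t\log t$,

$$
D(P)+D(R)=2D(S)+\int(u\log u+v\log v)\,dS\ \ge\ 2D(S)+2d_1(\delta).\qquad\blacksquare
$$

*Proof of Theorem 1.* The midpoint $S$ of two members of $\mathcal P$ satisfies $D(S)\ge D_*$. Hence the lemma gives

$$
d_\alpha\big(\delta(P,R)\big)\le\max\{D(P),D(R)\}-D_*\qquad(P,R\in\mathcal P). \tag{4}
$$

Choose $P_n\in\mathcal P$ with $D(P_n)<\infty$ and $D(P_n)\to D_*$. By (4), the sequence $(P_n)$ is Cauchy in total variation. Take $\mu=Q+\sum_n2^{-n}P_n$. The densities $p_n$ converge in $L^1(\mu)$, and along a subsequence almost everywhere, to the density of a probability measure $P^*$. Since $\mathcal P$ is closed, $P^*\in\mathcal P$.

Along this subsequence, apply Fatou's lemma to the functions

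$$
\frac{p_n^\alpha q^{1-\alpha}-\alpha p_n-(1-\alpha)q}{\alpha-1}\quad(\alpha\ne1),
\qquad
p_n\log\frac{p_n}q-p_n+q\quad(\alpha=1).
$$

They are nonnegative, because the convex functions $t^\alpha/(\alpha-1)$ and $t\log t$ lie above their tangents at $t=1$. (For $\alpha\ge1$, every $p_n$ vanishes almost everywhere on $\{q=0\}$, so that set plays no role.) Their integrals are $(e^{(\alpha-1)D(P_n)}-1)/(\alpha-1)$ and $D(P_n)$ respectively, and both are continuous, strictly increasing functions of $D(P_n)$. Hence $D(P^*)\le D_*$, so $P^*$ is a minimizer.

Finally, (4) with $R=P^*$ gives uniqueness and the convergence of every minimizing sequence. $\blacksquare$

**Remark 1 (sharpness).** The function $d_\alpha$ in (4) cannot be increased at any point. On a two-point space, let $Q$ be uniform and let $\mathcal P$ consist of all probability measures. Then $D_*=0$, and $P=(\frac{1+t}2,\frac{1-t}2)$ and $R=(\frac{1-t}2,\frac{1+t}2)$ give equality with $\delta(P,R)=t$.

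**Remark 2 (order $\infty$).** The concluding section of [7] states without proof that the existence theorem also holds for $\alpha=\infty$. The same argument covers this case. Now $e^{D(P)}$ is the least $K$ such that $p\le Kq$ almost everywhere, and the midpoint has density $\max(p,r)/(1+\delta)$. So the lemma holds with equality for $d_\infty(t)=\log(1+t)$. In place of Fatou's lemma, pass to the almost everywhere limit in $p_n\le e^{D(P_n)}q$.

## 3. The orthogonality theorem

This section is independent of Section 2. Let $\mathcal A$ be a finite set, let $Q$ be a strictly positive probability vector on $\mathcal A$, and let $1<\alpha<\infty$. Powers of vectors are taken coordinatewise. A linear subspace $V\subseteq\mathbb R^{\mathcal A}$ determines two sets of probability vectors:

$$
\mathcal L=\{P: P^\alpha\in V\},
$$

$$
\mathcal E=\{R>0:\ R^{1-\alpha}=b\,(Q^{1-\alpha}+h)\text{ for some }b>0,\ h\in V^\perp\}.
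$$

With $V=\operatorname{span}(f_1,\dots,f_k)$, these are the *$\alpha$-linear family* and the *$\alpha$-exponential family* of [7]. We assume that $\mathcal L$ is nonempty.

**Theorem 2** ([7, Theorem 5]). *The set $\mathcal L\cap\overline{\mathcal E}$ consists of one point, the forward projection $P^*$ of $Q$ on $\mathcal L$, and*

$$
D_\alpha(P\|R)=D_\alpha(P\|P^*)+D_\alpha(P^*\|R)\qquad(P\in\mathcal L,\ R\in\overline{\mathcal E}). \tag{5}
$$

*If the supports of the members of $\mathcal L$ cover $\mathcal A$, then $P^*\in\mathcal E$.*

The proof in [7] starts from the Pythagorean inequality of [4]. It then determines the support of $P^*$, upgrades the inequality to an equality, derives the form of $P^*$ under full support, and approximates $\mathcal L$ by families with full support. We replace these steps by one quadratic penalty argument, a standard device for producing Lagrange multipliers [9]. The algebra in Step 2 follows [7] and the case $\alpha=1$ in [3, Chapter 3].

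*Proof.* **Step 1: the intersection is nonempty.** Let $\Pi$ be the orthogonal projection onto $V^\perp$. For $x\in[0,\infty)^{\mathcal A}$, put

$$
G(x)=\sum_a\Big(Q(a)^{1-\alpha}x(a)-\alpha\,x(a)^{1/\alpha}\Big).
$$

Since $1/\alpha<1$, this continuous function is bounded below and tends to $\infty$ as $\|x\|\to\infty$. So $G(x)+\frac n2\|\Pi x\|^2$ has a minimizer $x_n$ for each $n\ge1$. Its right partial derivative in a vanishing coordinate is $-\infty$, so $x_n$ is strictly positive. The gradient therefore vanishes at $x_n$:

$$
x_n^{(1-\alpha)/\alpha}=Q^{1-\alpha}+n\Pi x_n .
$$

This says that the probability vector $R_n$ proportional to $x_n^{1/\alpha}$ belongs to $\mathcal E$.

Fix $P\in\mathcal L$ and choose $t>0$ so small that

$$
\gamma:=G(tP^\alpha)=tF(P)-\alpha t^{1/\alpha}<0.
$$

Since $\Pi P^\alpha=0$, minimality gives $G(x_n)+\frac n2\|\Pi x_n\|^2\le\gamma$. Thus $(x_n)$ is bounded and $\Pi x_n\to0$. Passing to a subsequence, we have $x_n\to x\in V$, and $x\ne0$ because $G(x)\le\gamma<0$. Hence $R_n$ converges to the probability vector proportional to $x^{1/\alpha}$, which lies in $\mathcal L\cap\overline{\mathcal E}$.

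**Step 2: the identity.** If $P\in\mathcal L$, and $R\in\mathcal E$ has parameters $b,h$, then $P^\alpha\perp h$ gives

$$
\sum_aP(a)^\alpha R(a)^{1-\alpha}=b\,F(P). \tag{6}
$$

So $D_\alpha(P\|R)-D_\alpha(P\|Q)$ does not depend on $P\in\mathcal L$. Equivalently,

$$
D_\alpha(P\|R)+D_\alpha(T\|Q)=D_\alpha(P\|Q)+D_\alpha(T\|R)\qquad(P,T\in\mathcal L). \tag{7}
$$

On a finite set, $D_\alpha$ is continuous in its second argument as a map into $[0,\infty]$. Hence (7) holds for all $R\in\overline{\mathcal E}$.

Let $T$ be any point of $\mathcal L\cap\overline{\mathcal E}$. Taking $R=T$ in (7) gives

$$
D_\alpha(P\|Q)=D_\alpha(P\|T)+D_\alpha(T\|Q)\qquad(P\in\mathcal L). \tag{8}
$$

Since $D_\alpha(P\|T)>0$ for $P\ne T$, the point $T$ is the unique forward projection $P^*$. Substituting (8) into (7) and cancelling the finite term $D_\alpha(T\|Q)$ yields (5).

**Step 3: full support.** By (8), $D_\alpha(P\|P^*)<\infty$ for all $P\in\mathcal L$. If the supports of these $P$ cover $\mathcal A$, it follows that $P^*>0$. Let $b_n,h_n$ be parameters of the vectors $R_n\to P^*$ from Step 1. By (6) with $P=P^*$, we have $b_n\to1/F(P^*)>0$. Therefore $h_n=R_n^{1-\alpha}/b_n-Q^{1-\alpha}$ converges in $V^\perp$. The limiting parameters show that $P^*\in\mathcal E$. $\blacksquare$
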